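# Mixed-order conformally invariant systems without growth assumptions: classification and the exact range of the total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Duan and Zhang classified the solutions of two mixed-order conformally invariant systems in $\mathbb R^3$ and $\mathbb R^4$. They assumed finite total curvature, subquadratic growth of the exponential component, and a further growth or integrability condition. We remove the third hypothesis and weaken the other two. The result holds in every dimension $n\ge2$, with any number of components and arbitrary real orders. We also treat solutions with no condition at infinity on the exponential component. For $n=3,4$ the total curvature is at most that of the standard bubble, with equality only for bubbles, and every smaller positive value occurs. For $n\ge5$ every positive value occurs. Finally, we show that the curvature hypothesis cannot be omitted for the four-dimensional system.

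## 1. Introduction

### 1.1. Known results

Dai, Duan and Zhang [DDZ] studied, for $p>0$ and $u,v\ge0$, the systems
$$(-\Delta)^{1/2}u=v^4,\qquad -\Delta v=e^{pW},\qquad(-\Delta)^{3/2}W=u^3\qquad\text{in }\mathbb R^3,\tag{1.1}$$
$$(-\Delta)^{1/2}u=e^{pW},\qquad -\Delta v=u^2,\qquad\Delta^2W=v^4\qquad\text{in }\mathbb R^4.\tag{1.2}$$
They proved that a classical solution is a standard bubble under three hypotheses.

- **(A)** The total curvature, $\int u^3$ for (1.1) and $\int v^4$ for (1.2), is finite.
- **(B)** $W=o(|x|^2)$ at infinity.
- **(G)** For (1.1), $u=O(|x|^K)$ for some $K$. For (1.2), either $u$ or $v$ is $O(|x|^K)$, or $e^{aW}\in L^1$ for some $a>0$.

Hypotheses of type (G) are standard in this subject. Yu [Yu] treated $-\Delta u=e^{3W}$, $\Delta^2W=u^4$ in $\mathbb R^4$ under (A), (B) and $e^{3W}\in L^1$. Dai and Qin [DQ] treated $(-\Delta)^{1/2}u=e^{pW}$, $-\Delta W=u^4$ in $\mathbb R^2$ under (A) and $u=O(|x|^K)$. In 2026, Chen, Dai and Huang [CDH] treated
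$$(-\Delta)^{1/2}u=e^{pW},\qquad(-\Delta)^{n/2}W=(|x|^{-2}*u^2)\,u^2\tag{1.3}$$
for $n=3,4$, again under (A), (B) and $u=O(|x|^K)$. Other couplings in dimensions $2$, $3$ and $4$ are studied in [GP1, GP2, HN, DF].

More is known for the scalar equation $(-\Delta)^{n/2}w=(n-1)!\,e^{nw}$ with finite volume. For $n=4$ and $n=3$ the volume is at most that of the sphere [Lin, JMMX]. Smaller volumes occur [CC, WY, HM, JMMX], and for $n\ge5$ all volumes occur [M2, HY, Hy]. To my knowledge, no counterpart of these results was known for the systems above.

### 1.2. New results

Let $n\ge2$, $m\ge1$, $p>0$ and $s_1,\dots,s_m\in(0,n)$. Consider, in $\mathbb R^n$,
$$\begin{cases}(-\Delta)^{s_1/2}u_1=e^{pW},\\ (-\Delta)^{s_i/2}u_i=u_{i-1}^{(n+s_i)/(n-s_{i-1})},&2\le i\le m,\\ (-\Delta)^{n/2}W=Q:=u_m^{2n/(n-s_m)}.\end{cases}\tag{C}$$
System (1.1) is the case $n=3$, $(s_1,s_2)=(2,1)$. System (1.2) is the case $n=4$, $(s_1,s_2)=(1,2)$. The systems quoted from [Yu] and [DQ] have $m=1$.

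Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\mathcal L_s=\{g:\int|g|\langle x\rangle^{-n-s}<\infty\}$. A *solution* consists of continuous functions $W$ and $u_i\ge0$ satisfying (C) in distributions, with $u_i\in\mathcal L_{s_i}$ if $s_i\notin2\mathbb N$. For odd $n$, the last equation means that for some integer $0\le k<n/2$,
$$(-\Delta)^kW\in\mathcal L_1,\qquad\int(-\Delta)^kW\;(-\Delta)^{n/2-k}\varphi=\int Q\varphi\quad\text{for all }\varphi\in C_c^\infty.\tag{1.4}$$
The classical solutions of [DDZ] are solutions in this sense. Put
$$\gamma_n=\tfrac12(n-1)!\,|S^n|,\qquad\Lambda=\int_{\mathbb R^n}Q,\qquad\Lambda_*=\frac{(n+s_1)\gamma_n}{p},\qquad\rho_{\mu,z}(x)=\frac{2\mu}{1+\mu^2|x-z|^2}.$$
A *bubble* is a solution of the form $u_i=A_i\rho^{(n-s_i)/2}$, $e^{pW}=A_0\rho^{(n+s_1)/2}$, where $\rho=\rho_{\mu,z}$ for some $\mu>0$ and $z\in\mathbb R^n$. The constants $A_i$ are uniquely determined by the standard identities
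$$(-\Delta)^{s/2}\rho^{\frac{n-s}2}=\frac{\Gamma(\frac{n+s}2)}{\Gamma(\frac{n-s}2)}\rho^{\frac{n+s}2},\qquad(-\Delta)^{n/2}\log\rho=(n-1)!\,\rho^n.\tag{1.5}$$
Bubbles have $\Lambda=\Lambda_*$.

We replace (A) by a non-concentration condition:
$$\limsup_{|x|\to\infty}\int_{B(x,\delta|x|)}Q<\frac{\Lambda_*}2\qquad\text{for some }\delta>0.\tag{N}$$
It holds if $\Lambda<\infty$. It also holds, for example, if $Q=O(|x|^{-n})$. We replace (B) by a one-sided averaged condition, where $W^-=\max(-W,0)$:
$$\liminf_{R\to\infty}R^{-n-2}\int_{B_R}W^-=0.\tag{B$'$}$$

**Theorem 1.** *Let a solution of* (C) *satisfy* (N).

(a) *Then $\Lambda<\infty$ and*
$$W(x)=\frac1{\gamma_n}\int\log\frac{\langle y\rangle}{|x-y|}\,Q(y)\,dy+P(x),$$
*where $P$ is a polynomial of degree at most $n-1$ that is bounded above.*

(b) *The following are equivalent: the solution is a bubble; $P$ is constant;* (B′) *holds. For $n=2$ these conditions always hold.*

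(c) *If $n\in\{3,4\}$, then $\Lambda\le\Lambda_*$, with equality if and only if the solution is a bubble.*

**Theorem 2.** (a) *Let $n\ge3$, $0<\Lambda<\Lambda_*$ and $a_1,\dots,a_n>0$. Then* (C) *has a smooth solution with total curvature $\Lambda$ such that, at infinity, $u_i=O(|x|^{s_i-n})$ and*
$$W=-\sum_j a_jx_j^2-\frac{\Lambda}{\gamma_n}\log|x|+O(1).$$

(b) *If $n\ge5$, then* (C) *has a smooth solution with any prescribed total curvature $\Lambda\in(0,\infty)$.*

The set of finite total curvatures is therefore exactly $\{\Lambda_*\}$ for $n=2$, $(0,\Lambda_*]$ for $n=3,4$, and $(0,\infty)$ for $n\ge5$. For the systems of [DDZ] we obtain the following.

**Corollary 3.** *A solution of* (1.1) *satisfying* (N) *has $\int u^3\le10\pi^2/p$. A solution of* (1.2) *satisfying* (N) *has $\int v^4\le40\pi^2/p$. Every smaller positive value occurs. Equality holds if and only if* (B′) *holds. In that case, for some $\rho=\rho_{\mu,z}$,*
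$$u=(5/p)^{1/3}\rho,\quad v=(5/p)^{1/12}\rho^{1/2},\quad e^{pW}=\tfrac34(5/p)^{1/12}\rho^{5/2}\qquad\text{for (1.1)},$$
$$u=(240/p)^{1/8}\rho^{3/2},\quad v=(15/p)^{1/4}\rho,\quad e^{pW}=\tfrac32(240/p)^{1/8}\rho^{5/2}\qquad\text{for (1.2)}.$$

These constants follow from (1.5). Some of them differ from those printed in the arXiv version of [DDZ].

Theorem 2 shows that (B′) cannot be omitted from the classification when $n\ge3$. In general, neither can (N).

**Theorem 4.** *System* (1.2) *has a smooth solution with $u,v$ positive and bounded, $W=O(|x|)$, and $\int v^4=\infty$.*

Theorems 1 and 2 are proved for a larger class of triangular systems. This class includes (1.3) in every dimension $n\ge3$, with $s_1=1$ and $Q=(|x|^{-2}*u^2)u^2$. So the hypotheses of type (G) are also removed from the results of [Yu, DQ, CDH] quoted above.

I do not know whether (N) can be omitted for (1.1), and I do not claim that the constant $\Lambda_*/2$ in (N) is optimal. Systems in which $u_i$ occurs on the right side of its own equation are not treated.

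### 1.3. Method

We use moving spheres [LZhu, LZ] in integral form [Li]. As in [Yu, DQ, DDZ], the spheres move outward when the mass is small and inward when it is large. The difference is that we compare only the exponential component with its Kelvin transform. That one inequality propagates through the system and returns in a strict form. No narrow-region estimates are needed, and the small-mass case needs no decay estimates. The same argument gives Theorem 1(c), whose scalar analogue is proved with a Pohozaev identity.

The uses of Jensen's inequality follow Brezis and Merle [BM]. The polynomial decomposition follows [Lin, M1]. Constructing solutions as fixed points with a polynomial part goes back to the scalar works [WY, HM, Hy].

## 2. Reduction to a triangular system

### 2.1. Riesz representation

Let $\Gamma_s=c_{n,s}|x|^{s-n}$, with $c_{n,s}>0$, be the fundamental solution of $(-\Delta)^{s/2}$ for $0<s<n$.

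**Lemma 2.1.** *Let $u,F\ge0$ be continuous, with $\int u\langle x\rangle^{-n}<\infty$ and $(-\Delta)^{s/2}u=F$ in distributions. Then $\int F\langle x\rangle^{s-n}<\infty$ and $u=\Gamma_s*F$.*

*Proof.* Let $\chi\in C_c^\infty$ be radially nonincreasing and equal to $1$ near $0$. Then
$$(-\Delta)^{s/2}(\chi\Gamma_s)=\delta_0-\psi,\qquad\psi=(-\Delta)^{s/2}((1-\chi)\Gamma_s).$$
The function $\psi$ is bounded, because $(1-\chi)\Gamma_s$ and all its derivatives are bounded. It is $O(|x|^{-n-s})$, because $\chi\Gamma_s$ is integrable with compact support. Hence $\psi_R=R^{-n}\psi(\cdot/R)$ satisfies $|\psi_R|\le C(R+|x|)^{-n}$.

Let $0\le\varphi\in C_c^\infty$. Testing the equation with $(\chi(\cdot/R)\Gamma_s)*\varphi\in C_c^\infty$ gives
$$\int F\,\big[(\chi(\cdot/R)\Gamma_s)*\varphi\big]=\int u\varphi-\int u\,(\psi_R*\varphi).$$
As $R\to\infty$, the last term tends to $0$ by dominated convergence. Monotone convergence on the left gives $u=\Gamma_s*F$ almost everywhere. In particular $\int F\langle x\rangle^{s-n}<\infty$. So $\Gamma_s*F$ is continuous, and equality holds everywhere. ∎

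By Hölder's inequality,
$$\int u^q\langle x\rangle^{-a}<\infty\ \text{ for some }q>1,\ a<n\quad\Longrightarrow\quad\int u\langle x\rangle^{-n}<\infty.\tag{2.1}$$
Under (N), a covering argument gives $\sup_{R\ge1}\int_{B_{2R}\setminus B_R}Q<\infty$, so $\int Q\langle x\rangle^{-1}<\infty$. By (2.1), Lemma 2.1 applies to $u_m$. Its conclusion and (2.1) show that it applies to $u_{m-1}$, and so on. Thus every $u_i$ is the Riesz potential of the right side of its equation.

### 2.2. The general system

Fix weights $d_0=1$, $d_1,\dots,d_m\in(0,n/2)$ and $d_{m+1}=0$. For $1\le i\le m+1$ let
$$F_i=\kappa_i\prod_{j=0}^{i-1}u_j^{b_{ij}},\qquad\kappa_i>0,\quad b_{ij}\ge0,\quad\sum_jb_{ij}d_j=n-d_i.\tag{2.2}$$
Write $u_0=e^w$, $f=F_{m+1}$ and $\alpha=\int f$. We study continuous solutions of
$$u_i=|x|^{-2d_i}*F_i\quad(1\le i\le m),\qquad(-\Delta)^{n/2}w=\gamma_nf.\tag{S}$$

A solution of (C) satisfying (N) solves such a system, with
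$$d_i=\frac{n-s_i}2,\qquad w=\frac{2pW}{n+s_1},\qquad f=\frac{2Q}{\Lambda_*},\qquad\alpha=\frac{2\Lambda}{\Lambda_*}.$$
Conversely, solutions of this system solve (C). For (1.3), take $u_1=u$, $u_2=|x|^{-2}*u^2$ and $d_2=1$. Here Lemma 2.1 applies to $u$ by (2.1), since $u_2$ is finite.

We prove Theorems 1 and 2 for every system (S). The critical mass is now $\alpha=2$, and (N) reads
$$\limsup_{|x|\to\infty}\int_{B(x,\delta|x|)}f<1.\tag{2.3}$$

The function $w$ determines $u_1,\dots,u_m,f$ successively, so we write $f=f[w]$. This map is order preserving, and there is $q>0$ such that
$$f[w+c]=e^{qc}f[w]\qquad(c\in\mathbb R).\tag{2.4}$$
We also write
$$Lf(x)=\int K(x,y)f(y)\,dy,\qquad K(x,y)=\log\frac{\langle y\rangle}{|x-y|}.$$

### 2.3. Transfer to the sphere

Let $\rho=\rho_{1,0}$. Identify $x,y\in\mathbb R^n$ with their stereographic images $\xi,\eta\in S^n$, so that $|\xi-\eta|^2=\rho(x)\rho(y)|x-y|^2$ and $d\sigma=\rho^ndx$. Put $U_i=u_i/\rho^{d_i}$, $\hat F_i=F_i/\rho^{n-d_i}$ and $\hat f=f/\rho^n$. Then
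$$\hat F_i=\kappa_i\prod_{j<i}U_j^{b_{ij}},\qquad U_i(\xi)=\int_{S^n}|\xi-\eta|^{-2d_i}\hat F_i(\eta)\,d\sigma(\eta).\tag{2.5}$$
If $U_0$ is constant, then so are all the $U_i$. By translation and dilation invariance, a solution is a bubble as soon as $e^w$ is a multiple of some $\rho_{\mu,z}$.

If $\alpha<\infty$, then
$$Lf=\mathcal G\hat f-\alpha\log\langle x\rangle,\qquad\mathcal Gg(\xi):=\int_{S^n}\log\frac2{|\xi-\eta|}\,g(\eta)\,d\sigma(\eta).\tag{2.6}$$
The kernel of $\mathcal G$ is nonnegative. Its gradient is bounded by $|\xi-\eta|^{-1}$, which is integrable since $n\ge2$. Hence $\mathcal G$ maps $L^\infty(S^n)$ boundedly into the Lipschitz functions. Moreover,
$$0\le g\in L^1(S^n)\quad\Longrightarrow\quad e^{\mathcal Gg}\in L^t(S^n)\ \text{ for all }1\le t<\infty.\tag{2.7}$$
To see this, write $g=g_1+g_2$ with $g_1$ bounded, $g_2\ge0$ and $0<\|g_2\|_1\le1/t$. Jensen's inequality gives
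$$e^{t\mathcal Gg_2(\xi)}\le\int\frac{2}{|\xi-\eta|}\,\frac{g_2(\eta)}{\|g_2\|_1}\,d\sigma(\eta),$$
and the right side is integrable in $\xi$.

## 3. Structure of solutions and finiteness of the mass

**Proposition 3.1.** *Let a solution of* (S) *satisfy* (2.3). *Then $\alpha<\infty$ and $w=Lf+P$, where $P$ is a polynomial of degree at most $n-1$ that is bounded above. If $w$ satisfies* (B′), *then $P$ is constant.*

*Proof.* We may assume $\delta\le1/2$. As above, the masses of $f$ on dyadic annuli are bounded.

*Step 1: estimates for $Lf$.* Let $R\ge2$ and $|x|\le R$. For $|y|\ge2R$ we have $|K(x,y)|\le CR/|y|$, so
$$\int_{|y|\ge2R}|K(x,y)|f(y)\,dy\le C.\tag{3.1}$$
For $|y|\le2R$ we have $K(x,y)\ge-\log(3R)$ and $\operatorname{avg}_{B_R}|K(\cdot,y)|\le C\log R$. Since $\int_{B_{2R}}f\le C\log R$, it follows that
$$Lf\ge-C\log^2R\ \text{ on }B_R,\qquad\operatorname{avg}_{B_R}\int|K(\cdot,y)|f(y)\,dy\le C\log^2R.\tag{3.2}$$
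The same splitting gives $\operatorname{avg}_{B_R}(|x|^{-2k}*f)\le C$ for integers $1\le k<n/2$. For these $k$, the function $(-\Delta)^kLf$ is a constant multiple of $|x|^{-2k}*f$.

Now $\gamma_n^{-1}\log(1/|x|)$ is a fundamental solution of $(-\Delta)^{n/2}$. By these bounds and Fubini's theorem, $(-\Delta)^{n/2}Lf=\gamma_nf$. For odd $n$ this holds in the sense of (1.4) for every admissible $k$.

*Step 2: $P:=w-Lf$ satisfies $\Delta^NP=0$, where $N=\lceil n/2\rceil$.* For even $n$ this is immediate. For odd $n$, the function $g=(-\Delta)^kP\in\mathcal L_1$ annihilates $(-\Delta)^{n/2-k}\varphi$ for all $\varphi\in C_c^\infty$.

This extends to Schwartz functions $\varphi$ by density, since $\sup\langle x\rangle^{n+1}|(-\Delta)^{n/2-k}\varphi|$ is controlled by Schwartz seminorms. So the Fourier transform of $g$ is supported at the origin, and $g$ is a polynomial. A polynomial in $\mathcal L_1$ is constant. Thus $\Delta^{k+1}P=0$, and $k+1\le N$.

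*Step 3: $P$ is a polynomial.* We have $F_1=\kappa_1e^{bw}$ with $b=n-d_1>0$. Since $u_1(0)<\infty$,
$$\int_{B_R}e^{bw}\le CR^n,\qquad\text{and hence}\qquad\operatorname{avg}_{B_R}w^+\le C.\tag{3.3}$$
With (3.2), this gives $\operatorname{avg}_{B_R}P^+\le C\log^2R$.

We use two standard facts about solutions of $\Delta^NP=0$ (see [M1]). First, by Pizzetti's formula, $\operatorname{avg}_{B_R}P$ is a polynomial in $R$ of degree at most $2N-2$. Second,
$$\sup_{B_{R/2}}|\nabla^jP|\le C_jR^{-j}\operatorname{avg}_{B_R}|P|.$$
Since $|P|=2P^+-P$, the first fact gives $\operatorname{avg}_{B_R}|P|\le C(\log^2R+R^{2N-2})$. The second, with $j=2N-1$ and $R\to\infty$, shows that $P$ is a polynomial of degree at most $2N-2\le n-1$.

*Step 4: $P$ is bounded above.* By (3.2) and (3.3),
$$\int_{B_{2R}}e^{bP}\le Ce^{C\log^2R}.\tag{3.4}$$
The function $R\mapsto\max_{\overline B_R}P$ is semialgebraic. If it is unbounded, it is therefore asymptotic to $cR^a$ with $c,a>0$ [Hö, Appendix A.2]. Since $|\nabla P|\le CR^n$ on $B_{2R}$, we then have $P\ge cR^a/2$ on a ball of radius $R^{-n}$ inside $B_{2R}$, for all large $R$. This contradicts (3.4).

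If (B′) holds, then (3.2) and (3.3) give $\operatorname{avg}_{B_R}|P|=o(R^2)$ along a sequence $R\to\infty$. So $\deg P\le1$. Being bounded above, $P$ is constant.

*Step 5: $\alpha<\infty$.* Suppose $\alpha=\infty$, and fix $R_0$ with $\int_{B_{R_0}}f=2$. Let $|z|=R$ be large, $B=B(z,\delta R)$ and $x\in B(z,\delta R/2)$. The contributions to $Lf(x)$ from outside $B$ are bounded as follows.

- The set $|y|\le R_0$ contributes at most $C-2\log R$.
- On $R_0\le|y|\le R/4$ we have $|x-y|\ge R/2\ge\langle y\rangle$, so $K\le0$.
- On $\{R/4\le|y|\le4R\}\setminus B$ we have $K\le\log(10/\delta)$, and this set has bounded mass.
- The set $|y|\ge4R$ contributes at most $C$, by (3.1).

Since $P$ is bounded above,
$$w(x)\le C-2\log R+\int_B\log\frac{2R}{|x-y|}\,f(y)\,dy.$$
The logarithm in the integral is positive. By (2.3), $\int_Bf\le\beta$ for a fixed $\beta<1$. Jensen's inequality gives
$$e^{nw(x)}\le CR^{-2n}\int_B\Big(\frac{2R}{|x-y|}\Big)^{n\beta}\frac{f(y)\,dy}{\int_Bf}.$$
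Hence $\int_{B(z,\delta R/2)}e^{nw}\le CR^{-n}$. A bounded number of such balls covers each large dyadic annulus, so $u_0\in L^n(\mathbb R^n)$.

If $u_j\in L^{n/d_j}$ for all $j<i$, then $F_i\in L^{n/(n-d_i)}$ by Hölder's inequality and (2.2). For $i\le m$, the Hardy–Littlewood–Sobolev inequality then gives $u_i\in L^{n/d_i}$. At $i=m+1$ we obtain $f\in L^1$, a contradiction. ∎

## 4. Moving spheres

The blow-up argument in Section 5 needs a slightly larger class of solutions. A *generalized solution* consists of positive continuous functions $u_0=e^w,u_1,\dots,u_m$ with $\alpha<\infty$ and
$$u_i=\theta_i\,|x|^{-2d_i}*F_i+c_i\quad(1\le i\le m),\qquad w=Lf+P.\tag{4.1}$$
Here $P$ is a polynomial and $\theta_i,c_i\ge0$ are constants. The convolution is omitted if $\theta_i=0$. Since $f$ is continuous and integrable and $n\ge2$, we have $w\in C^1$.

### 4.1. Reflection identities

Fix a centre $z$. Translation changes $L$ only by an additive constant, so we take $z=0$. For $\lambda>0$ put
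$$E_\lambda=\{|x|>\lambda\},\qquad J(x)=\frac{\lambda^2}{|x|^2},\qquad x^*=J(x)x,\qquad\ell(x)=\log\frac{|x|}\lambda,$$
$$w^\lambda(x)=w(x^*)-2\ell(x),\qquad u_i^\lambda(x)=J^{d_i}u_i(x^*),\qquad F_i^\lambda(x)=J^{n-d_i}F_i(x^*).$$
Then $u_0^\lambda=e^{w^\lambda}$ and $\int_{E_\lambda}f^\lambda=\int_{B_\lambda}f$. By (2.2), $F_i^\lambda=\kappa_i\prod_j(u_j^\lambda)^{b_{ij}}$.

For $x,y\in E_\lambda$ define $D=D(x,y)>|x-y|$ by
$$D^2=|x-y|^2+\lambda^{-2}(|x|^2-\lambda^2)(|y|^2-\lambda^2).$$
Direct computation gives
$$|x^*-y|^2=J(x)D^2,\qquad|x-y^*|^2=J(y)D^2,\qquad|x^*-y^*|^2=J(x)J(y)|x-y|^2.$$
Split the integrals in (4.1) at $|y|=\lambda$, and invert the inner part using $dy^*=J(y)^ndy$. For $x\in E_\lambda$ this yields
$$u_i-u_i^\lambda=\theta_i\int_{E_\lambda}\big(|x-y|^{-2d_i}-D^{-2d_i}\big)(F_i-F_i^\lambda)\,dy+c_i(1-J^{d_i}),\tag{4.2}$$
$$w-w^\lambda=\int_{E_\lambda}\log\frac D{|x-y|}\,(f-f^\lambda)\,dy+(2-\alpha)\ell(x)+P(x)-P(x^*).\tag{4.3}$$

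Both kernels are positive. If $y$ ranges over a compact subset of $E_\lambda$, then $|x-y|\le C|x|$ for all $x\in E_\lambda$. Consequently
$$\log\frac D{|x-y|}\ge\tfrac12\log\big(1+c(1-e^{-2\ell(x)})\big)\ge c'\min(1,\ell(x)),\tag{4.4}$$
with $c,c'>0$ depending only on $\lambda$ and the compact set.

### 4.2. An elementary lemma

**Lemma 4.1.** *Let $w\in C^1(\mathbb R^n)$, and let*
$$I_\pm=\{\lambda>0:\ \pm(w-w^\lambda)\ge0\text{ on }E_\lambda\}.$$
*These sets are closed in $(0,\infty)$, and the following hold.*

(a) *If $w\ge-2\log\langle x\rangle-C$, then $I_+$ contains all small $\lambda$.*

(b) *If $w\le-2\log\langle x\rangle+C$, and $x\cdot\nabla w\le-1$ for large $|x|$, then $I_-$ contains all large $\lambda$.*

(c) *If $\pm(w-w^\lambda)\ge c\min(1,\ell)$ on $E_\lambda$ with $c>0$, then $\lambda$ is an interior point of $I_\pm$.*

*Proof.* For $\zeta\in S^{n-1}$ put $g(t)=w(e^t\zeta)+t$. All estimates below are uniform in $\zeta$. With $\tau=\log\lambda$,
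$$(w-w^\lambda)(e^t\zeta)=g(t)-g(2\tau-t),\qquad t>\tau.$$
Closedness follows by continuity. On every half-line $t\le T$ we have $g(t)=t+O(1)$ and $g'(t)=1+O(e^t)$.

(a) Choose $T$ with $g'>0$ on $(-\infty,T]$, and let $\tau<T$. For $\tau<t\le T$, use monotonicity. For $t>T$ we have $g(t)\ge-t-C$, so $g(t)-g(2\tau-t)\ge-2\tau-C$. This is positive when $\tau$ is very negative.

(b) Choose $T$ with $g'\le0$ on $[T,\infty)$, and let $t>\tau>T$. If $2\tau-t\ge T$, use monotonicity. Otherwise $g(t)-g(2\tau-t)\le-2\tau+C$, which is negative for large $\tau$.

(c) Letting $t\downarrow\tau$ gives $\pm g'(\tau)\ge c/2$. So $\pm g'>0$ on $[\tau-2\varepsilon,\tau+2\varepsilon]$ for some $\varepsilon\in(0,1)$. Let $|\tau'-\tau|<\varepsilon/2$ and $t>\tau'$. If $t\le\tau+\varepsilon$, monotonicity gives $\pm(g(t)-g(2\tau'-t))\ge0$. If $t\ge\tau+\varepsilon$, then
$$\pm\big(g(t)-g(2\tau'-t)\big)\ge c\varepsilon-2|\tau'-\tau|\sup_{(-\infty,\tau]}|g'|.$$
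This is positive when $\tau'$ is close enough to $\tau$. ∎

### 4.3. Small mass and large mass

**Proposition 4.2.** *If a generalized solution has $P$ constant and $\alpha\le2$, then $\alpha=2$ and $e^w$ is a multiple of some $\rho_{\mu,z}$.*

*Proof.* Fix any centre and translate it to $0$. By (2.6), $w\ge-2\log\langle x\rangle-C$. So $I_+\ne\emptyset$ by Lemma 4.1(a).

Let $\lambda\in I_+$. Induction on $i$ in (4.2) gives $u_i\ge u_i^\lambda$ on $E_\lambda$ for all $i$, and hence $f\ge f^\lambda$ there. In particular $\int_{B_\lambda}f\le\alpha/2$. Since $0<\alpha<\infty$, the set $I_+$ is bounded.

Take $\lambda=\max I_+$. If $\alpha<2$, or if $f\not\equiv f^\lambda$ on $E_\lambda$, then (4.3) and (4.4) give $w-w^\lambda\ge c\min(1,\ell)$. By Lemma 4.1(c), this contradicts maximality. So $\alpha=2$ and $f\equiv f^\lambda$, and (4.3) gives $w\equiv w^\lambda$.

We now use [LZ, Lemma 11.1], in the following form. Suppose that $h\in C^1(\mathbb R^n)$ is positive, and that for each $z$ there is $\lambda>0$ with
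$$h(x)=\frac{\lambda^2}{|x-z|^2}\,h\Big(z+\frac{\lambda^2(x-z)}{|x-z|^2}\Big)\qquad(x\ne z).$$
Then $h=a/(d+|x-\bar x|^2)$ for some $a,d>0$ and $\bar x\in\mathbb R^n$. Apply this to $h=e^w$. ∎

**Proposition 4.3.** *Let* (4.1) *hold with all $\theta_i=1$ and $c_i=0$. Suppose that $2\le\alpha<\infty$, and that $(x-z)\cdot\nabla P\le0$ on $\mathbb R^n$ for some $z$. Then $\alpha=2$ and $P$ is constant.*

*Proof.* Translate $z$ to $0$. Then $P\le P(0)$, and $P(x)\le P(x^*)$ on every $E_\lambda$.

Put $V=\mathcal G\hat f$. By (2.6),
$$U_0=\tfrac12\langle x\rangle^{2-\alpha}e^{P+V}\le Ce^V.$$
By (2.7), $U_0\in L^t(S^n)$ for all finite $t$. Each kernel in (2.5) lies in $L^r$ for some $r>1$. By induction, $U_1,\dots,U_m$ are bounded and $\hat f\in L^t$ for all finite $t$.

It follows that $V$ is bounded. Hence $U_0$ and $\hat f$ are bounded, and $V$ is Lipschitz on $S^n$. In particular $|\nabla_xV|\le C\langle x\rangle^{-2}$. Therefore
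$$w\le-2\log\langle x\rangle+C,\qquad x\cdot\nabla w\le-\alpha+o(1)\quad\text{as }|x|\to\infty.$$
By Lemma 4.1(b), $I_-\ne\emptyset$.

For $\lambda\in I_-$, induction in (4.2) gives $u_i\le u_i^\lambda$ and $f\le f^\lambda$ on $E_\lambda$. So $\int_{B_\lambda}f\ge\alpha/2$, and $I_-$ is bounded away from $0$.

Take $\lambda=\min I_-$. Suppose that $w<w^\lambda$ on a nonempty open set $\Omega\subset E_\lambda$. Each $F_i$ has at least one positive exponent. Induction in (4.2) therefore gives $F_i<F_i^\lambda$ on $\Omega$ for $1\le i\le m+1$, and $u_i<u_i^\lambda$ on $E_\lambda$ for $1\le i\le m$. Now (4.3) and (4.4) give $w^\lambda-w\ge c\min(1,\ell)$. By Lemma 4.1(c), this contradicts minimality.

Hence $w\equiv w^\lambda$ on $E_\lambda$. In (4.3), the integral, $(2-\alpha)\ell$ and $P(x)-P(x^*)$ are all nonpositive, so all three vanish. Thus $\alpha=2$ and $P(x)=P(x^*)$. The latter makes $P$ bounded, hence constant. ∎

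### 4.4. Proof of Theorem 1

Part (a) is Proposition 3.1.

For (b), bubbles satisfy (B′), and (B′) makes $P$ constant by Proposition 3.1. If $P$ is constant, Proposition 4.3 gives $\alpha\le2$. Proposition 4.2 and Section 2.3 then show that the solution is a bubble. For $n=2$, the polynomial $P$ is affine and bounded above, hence constant.

For (c), a polynomial of degree at most $3$ that is bounded above has the form $P(z)-(x-z)^{T}A(x-z)$, with $A$ positive semidefinite. If $\alpha\ge2$, Proposition 4.3 therefore gives $\alpha=2$ and $P$ constant. By (b), the solution is a bubble. ∎

## 5. Existence: proof of Theorem 2

### 5.1. The fixed point problem

Fix $\alpha>0$ and a polynomial $P$ of degree at most $n-1$ with $P\le C-c|x|^2$ for some $c>0$. For $V\in C(S^n)$ define
$$w_V=V-\alpha\log\langle x\rangle+P,\qquad\nu_V=\frac{f[w_V]}{\int f[w_V]},\qquad TV=\alpha\,\mathcal G(\nu_V/\rho^n).$$
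Here $U_0=e^V\omega$, where $\omega=\frac12\langle x\rangle^{2-\alpha}e^P$ extends continuously to $S^n$. By (2.5), the map $V\mapsto\nu_V/\rho^n$ is continuous on $C(S^n)$ and bounded on bounded sets. Since $\mathcal G$ maps boundedly into the Lipschitz functions, $T$ is continuous and compact.

Suppose $TV=V$. By (2.6), $w_V=\alpha L\nu_V+P$. By (2.4), there is a constant $c$ such that $w=w_V+c$ has $f[w]=\alpha\nu_V$. Thus $w=Lf[w]+P+c$.

The operator $(-\Delta)^{n/2}$ annihilates $P+c$; for odd $n$, take $k=(n-1)/2$ in (1.4). So $w$ solves (S) with mass $\alpha$, and
$$u_i\le C\rho^{d_i},\qquad w=P-\alpha\log\langle x\rangle+O(1).$$
The solution is smooth by the usual bootstrap. Indeed, each potential gains local Hölder regularity, and the $F_i$ are smooth functions of positive arguments.

It remains to find fixed points of $T$.

### 5.2. Masses $\alpha<2$

Let $n\ge3$, $0<\alpha<2$ and $P=-\sum a_jx_j^2$ with arbitrary $a_j>0$.

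Call a function *symmetric* if it is even in each $x_j$ and nonincreasing in each $|x_j|$. Convolution with a nonnegative radially nonincreasing kernel preserves nonnegative symmetric functions. This follows by applying, in each coordinate, the fact that a convolution of symmetric decreasing functions on $\mathbb R$ is symmetric decreasing. If $0\le\nu\le C\rho^n$ is symmetric, then so is $L\nu$. To see this, approximate $\log(1/|x|)$ by $\log^+(R/|x|)-\log R$.

Hence the closed convex set
$$\mathcal C=\{V\in C(S^n):\ V-\alpha\log\langle x\rangle\text{ is symmetric}\}$$
contains $0$ and is mapped into itself by $T$. By Schaefer's fixed point theorem, it suffices to bound all $V\in\mathcal C$ with $V=tTV$ for some $t\in(0,1]$. For such a $V$,
$$w_V=L\phi+P_t,\qquad\phi=t\alpha\nu_V,\qquad P_t=P-(1-t)\alpha\log\langle x\rangle.$$
The function $\phi$ is symmetric, and $\int\phi\le\alpha$.

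**Claim.** *The value $\phi(0)$ is bounded independently of $V$ and $t$.*

Assume the claim. Then $|\nabla L\phi|\le|x|^{-1}*\phi\le C$, and $L\phi\le L\phi(0)$. So
$$P-C|x|\le w_V-w_V(0)\le P.$$
By monotonicity, (2.4) and (2.5),
$$\nu_V\le\frac{f[P]}{\int f[P-C|x|]}\le C\rho^n.$$
Thus $V=tTV$ is bounded, which proves Theorem 2(a).

*Proof of the claim.* Suppose $\phi_k(0)\to\infty$ along a sequence $(V_k,t_k)$. Let $u_{i,k}$ be the components determined by $w_{V_k}$, and put $\varepsilon_k=\phi_k(0)^{-1/n}$. Normalize each component separately:
$$\tilde u_{i,k}(x)=\frac{u_{i,k}(\varepsilon_kx)}{u_{i,k}(0)},\qquad\tilde w_k=\log\tilde u_{0,k},\qquad\tilde F_{i,k}=\prod_{j<i}\tilde u_{j,k}^{\,b_{ij}}.$$
By symmetry, $0<\tilde F_{i,k}\le1$. The function $\tilde f_k=\tilde F_{m+1,k}$ equals $\varepsilon_k^n\phi_k(\varepsilon_k\cdot)$, so $\int\tilde f_k\le\alpha$. For suitable constants $\theta_{i,k}>0$,
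$$\tilde u_{i,k}=\theta_{i,k}\,|x|^{-2d_i}*\tilde F_{i,k},\qquad\theta_{i,k}\int|y|^{-2d_i}\tilde F_{i,k}=1\qquad(1\le i\le m),\tag{5.1}$$
and
$$\tilde w_k(x)=\int\log\frac{|y|}{|x-y|}\,\tilde f_k(y)\,dy+P_{t_k}(\varepsilon_kx).\tag{5.2}$$
The integral in (5.2) is uniformly Lipschitz in $x$ and vanishes at $0$. The last term tends to $0$ locally uniformly. After passing to a subsequence, $\tilde w_k\to\tilde w$ locally uniformly.

Suppose inductively that $\tilde F_{i,k}\to\tilde F_i$ pointwise, with $\tilde F_i$ positive and continuous. By (5.1) and Fatou's lemma, the $\theta_{i,k}$ are bounded. Along a subsequence $\theta_{i,k}\to\theta_i\ge0$, and Fatou's lemma gives
$$c_i:=1-\theta_i\int|y|^{-2d_i}\tilde F_i\ge0,$$
where $c_i=1$ if $\theta_i=0$. Now write
$$\tilde u_{i,k}(x)-1=\theta_{i,k}\int\big(|x-y|^{-2d_i}-|y|^{-2d_i}\big)\tilde F_{i,k}(y)\,dy.$$
For $R\ge2|x|$, the region $|y|\ge R$ contributes at most $C|x|/R$ in absolute value, by (5.1). On $B_R$ dominated convergence applies. Hence
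$$\tilde u_{i,k}\to\tilde u_i=\theta_i\,|x|^{-2d_i}*\tilde F_i+c_i$$
pointwise. This limit is positive and continuous, which completes the induction.

The same tail estimate in (5.2) gives $\tilde w=L\tilde f-L\tilde f(0)$. The limit is thus a generalized solution, with all $\kappa_i=1$, whose polynomial part is constant. By Fatou's lemma its mass is at most $\alpha<2$. This contradicts Proposition 4.2. ∎

### 5.3. Arbitrary masses for $n\ge5$

Let $\alpha>0$ and $P=-A(|x|^2-1)^2$, which has degree $4\le n-1$. We choose $M$ and then $A\ge1$ so that $T$ preserves
$$\mathcal C_M=\{V\in C(S^n):\ V\text{ is radial in }x,\ 0\le V\le M\}.$$
Schauder's theorem then gives a fixed point. Below, $C$ and $c$ are independent of $M$, $A$ and $V$.

Let $\Omega_i\subset S^n$ be the union of the two polar caps $\{|x|\le2^{-i}\}$ and $\{|x|\ge2^i\}$. On $\Omega_1$ we have $(|x|^2-1)^2\ge9/16$, so $\omega\le Ce^{-A/2}$. On the shell $||x|-1|\le\frac12A^{-1/2}$ we have $\omega\ge c$, and this shell has measure at least $cA^{-1/2}$. Given $M$, we can therefore choose $A$ so large that
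$$\sup_{\Omega_1}U_0^{b_{i0}}\le\operatorname{avg}_{S^n}U_0^{b_{i0}}\qquad(1\le i\le m+1,\ V\in\mathcal C_M).\tag{5.3}$$
This is trivial when $b_{i0}=0$.

We claim that
$$\sup_{\Omega_i}\hat F_i\le C\int\hat F_i\,d\sigma\quad(1\le i\le m+1),\qquad\sup_{\Omega_{i+1}}U_i\le C\inf_{S^n}U_i\quad(1\le i\le m).\tag{5.4}$$
Assume the second estimate for all $1\le j<i$. By (5.3),
$$\sup_{\Omega_i}\hat F_i\le C\big(\operatorname{avg}U_0^{b_{i0}}\big)\prod_{1\le j<i}(\inf U_j)^{b_{ij}}\le C\int\hat F_i\,d\sigma.$$
If $i\le m$ and $\xi\in\Omega_{i+1}$, split the integral in (2.5) into $\Omega_i$ and its complement. The complement is at a fixed positive distance from $\Omega_{i+1}$, so $U_i(\xi)\le C\int\hat F_i\,d\sigma$. On the other hand, $\inf U_i\ge2^{-2d_i}\int\hat F_i\,d\sigma$. This proves (5.4) by induction.

In particular, the probability measure $\nu_V\,dx$ has density at most $C$ with respect to $\sigma$ on $\Omega_{m+1}$. Outside $\Omega_{m+1}$ it is a mixture of uniform probability measures on $(n-1)$-spheres whose radii are bounded below. The logarithmic potentials of those measures are uniformly bounded.

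Hence $0\le TV\le C_0$, with $C_0$ independent of $M$ and $A$. Take $M=C_0$, and then choose $A$ so that (5.3) holds. This proves Theorem 2(b). ∎

Corollary 3 follows from Theorems 1 and 2 and (1.5), since $\gamma_3=2\pi^2$ and $\gamma_4=8\pi^2$.

## 6. Infinite total curvature: proof of Theorem 4

We solve the equations (1.2) in $\mathbb R^3$, and then extend the solution constantly in $x_4$.

**A localization estimate.** Let $g>0$ be bounded, integrable and radially nonincreasing on $\mathbb R^3$. Let $r(g)$ be the radius of the centred ball containing half of its mass. For $\beta\in\{1,2\}$ put
$$S_\beta g=(|x|^{-\beta}*g)^{4/\beta}.$$
Monotonicity gives $g(y)\le C\|g\|_1|y|^{-3}$. Splitting the convolution at $|y-x|=|x|/2$, we obtain
$$S_\beta g(x)\le C\|g\|_1^{4/\beta}|x|^{-4}.$$
So $S_\beta g$ is again positive, bounded, integrable and radially nonincreasing. On $B_{r(g)}$ we have $|x|^{-\beta}*g\ge\frac12\|g\|_1(2r(g))^{-\beta}$. Consequently
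$$\|S_\beta g\|_1\ge\frac{c\|g\|_1^{4/\beta}}{r(g)},\qquad\int_{|x|>t}S_\beta g\le\frac{C\|g\|_1^{4/\beta}}t.$$
It follows that, for an absolute constant $C$,
$$r(S_\beta g)\le C\,r(g).\tag{6.1}$$

**The fixed point.** For $M\ge1$, let $\mathcal K$ be the set of radially nonincreasing $1$-Lipschitz functions $h$ on $\mathbb R^3$ with
$$h(0)=0,\qquad h(x)\le-\frac{|x|^2}{6\max(|x|,M)}.$$
This set contains $-|x|$, is convex, and is compact for locally uniform convergence. For $h\in\mathcal K$ define
$$\nu_h=\frac{S_1S_2e^{ph}}{\|S_1S_2e^{ph}\|_1},\qquad\Phi h(x)=-\int(|x-y|-|y|)\,\nu_h(y)\,dy.$$
The functions $e^{ph}$ lie between $e^{-p|x|}$ and a fixed exponentially decaying function. By dominated convergence, $h\mapsto\nu_h$ is continuous into $L^1$. Hence $\Phi$ is continuous.

For $|x|\ge M^{2/3}$ we have $h\le-|x|^{1/2}/6$, whereas $\|e^{ph}\|_1\ge\|e^{-p|x|}\|_1$. So for large $M$, $r(e^{ph})\le M^{2/3}$ for all $h\in\mathcal K$. By (6.1), we may fix $M$ so large that
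$$r(\nu_h)\le CM^{2/3}\le M\qquad\text{for all }h\in\mathcal K.$$

For $|x|=r$, the mean of $|x-y|-|y|$ over $|y|=t$ equals
$$\frac{r^2}{3t}\quad(r\le t),\qquad r-t+\frac{t^2}{3r}\quad(r\ge t).$$
This is nondecreasing in $r$, and is at least $r^2/(3\max(r,t))$. Since $\int_{B_M}\nu_h\ge1/2$, we get $\Phi h\le-r^2/(6\max(r,M))$. Also $\Phi h$ is radially nonincreasing, is $1$-Lipschitz, and vanishes at $0$. Thus $\Phi(\mathcal K)\subset\mathcal K$, and the Schauder–Tychonoff theorem gives a fixed point $h$.

**The solution.** Since $\Delta^2|x|=-8\pi\delta_0$ in $\mathbb R^3$, we have $\Delta^2h=8\pi\nu_h$. Set
$$W=h+c,\qquad u=\frac1{2\pi^2}|x|^{-2}*e^{pW},\qquad v=\frac1{4\pi}|x|^{-1}*u^2.$$
Then $v^4$ is a fixed positive multiple of $e^{8pc}\nu_h$. Choose $c$ so that $v^4=8\pi\nu_h$. The three equations (1.2) now hold in $\mathbb R^3$. The functions are smooth by bootstrap, $u$ and $v$ are positive and bounded, and $|W|\le|x|+|c|$.

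Extend them to $\mathbb R^4$ independently of $x_4$. The two local equations are unchanged. So is the half-Laplacian equation, because the bounded harmonic extension of $u$ is independent of $x_4$. Finally, $\int_{\mathbb R^4}v^4=\infty$. ∎

## References

[BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.

[CC] S.-Y. A. Chang, W. Chen, *A note on a class of higher order conformally covariant equations*, Discrete Contin. Dyn. Syst. 7 (2001), 275–281.

[CDH] Y. Chen, W. Dai, B. Huang, *Mixed order conformally invariant system with exponential growth and nonlocal nonlinear terms in critical dimensions*, arXiv:2603.10404.

[DDZ] W. Dai, L. Duan, R. Zhang, *Classification of solutions to 3-D and 4-D mixed order conformally invariant systems with critical and exponential growth*, arXiv:2401.03994.

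[DF] W. Dai, Z. Feng, *Classification of solutions to mixed order system with exponential Hartree nonlinearity and cubic nonlinearity in $\mathbb R^3$*, NoDEA 32 (2025), no. 76.

[DQ] W. Dai, G. Qin, *Classification of solutions to conformally invariant systems with mixed order and exponentially increasing or nonlocal nonlinearity*, SIAM J. Math. Anal. 55 (2023); arXiv:2108.07166.

[GP1] Y. Guo, S. Peng, *Classification of solutions to mixed order conformally invariant systems in $\mathbb R^2$*, J. Geom. Anal. 32 (2022), no. 178.

[GP2] Y. Guo, S. Peng, *Classification of solutions to mixed order elliptic system with general nonlinearity*, SIAM J. Math. Anal. 55 (2023), 2774–2812.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.

[HM] A. Hyder, L. Martinazzi, *Conformal metrics on $\mathbb R^{2m}$ with constant Q-curvature, prescribed volume and asymptotic behavior*, arXiv:1401.0944.

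[HN] G. Huang, Y. Niu, *Classification of solutions for some mixed order elliptic system*, arXiv:2211.13881.

[HY] X. Huang, D. Ye, *Conformal metrics in $\mathbb R^{2m}$ with constant Q-curvature and arbitrary volume*, arXiv:1504.00565.

[Hy] A. Hyder, *Conformally Euclidean metrics on $\mathbb R^n$ with arbitrary total Q-curvature*, Anal. PDE 10 (2017); arXiv:1608.01905.

[JMMX] T. Jin, A. Maalaoui, L. Martinazzi, J. Xiong, *Existence and asymptotics for solutions of a non-local Q-curvature equation in dimension three*, Calc. Var. 52 (2015), 469–488.

[Li] Y. Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004), 153–180.

[Lin] C.-S. Lin, *A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$*, Comment. Math. Helv. 73 (1998), 206–231.

[LZ] Y. Y. Li, L. Zhang, *Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations*, J. Anal. Math. 90 (2003), 27–87.

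[LZhu] Y. Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995), 383–417.

[M1] L. Martinazzi, *Classification of solutions to the higher order Liouville's equation on $\mathbb R^{2m}$*, Math. Z. 263 (2009), 307–329.

[M2] L. Martinazzi, *Conformal metrics on $\mathbb R^{2m}$ with constant Q-curvature and large volume*, arXiv:1202.1222.

[WY] J. Wei, D. Ye, *Nonradial solutions for a conformally invariant fourth order equation in $\mathbb R^4$*, Calc. Var. 32 (2008), 373–386.

[Yu] X. Yu, *Classification of solutions for some elliptic system*, Calc. Var. 60 (2021), no. 151.
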